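\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\clw}{\mathcal{W}}

\begin{document}

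\title[Isometries with general twists]{Orthogonal decompositions and isometries with general twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_1,\ldots,V_n$ be isometries satisfying $V_i^*V_j=Q_{ij}^*V_jV_i^*$, $i\neq j$, for bounded operators $Q_{ij}=Q_{ji}^*$. Rakshit, Sarkar and Suryawanshi obtained a von Neumann--Wold decomposition when the $Q_{ij}$ are unitary and commute with the isometries. We prove that their conclusion holds without the commutation hypothesis. If commutation is kept, unitarity can be dropped instead, the decomposition being then indexed by the connected components of a graph. The two hypotheses cannot be dropped together.

For scalar twists $|q_{ij}|\leq 1$, we prove that the universal $C^*$-algebra does not change when every $q_{ij}$ of modulus less than one is replaced by zero. In particular, it is the Cuntz--Toeplitz algebra whenever all $|q_{ij}|<1$. This was conjectured, and was known for $n=2$ and for small twists.
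\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure of a single isometry $V$ on a Hilbert space $\clh$ is completely understood. Call $V$ a \emph{shift} if $V^{*m}\to0$ strongly.

\begin{thm}[von Neumann and Wold]
An isometry $V$ is, in exactly one way, the direct sum of a shift and a unitary. The two summands act on $\bigoplus_{m\geq0}V^m\ker V^*$ and $\bigcap_{m\geq0}V^m\clh$.
\end{thm}

For several isometries one asks that these splittings be compatible. Put $I_n=\{1,\ldots,n\}$.

\begin{definition}\label{def:od}
An \emph{orthogonal decomposition} of a tuple of isometries $V=(V_1,\ldots,V_n)$ is a decomposition $\clh=\bigoplus_{A\subseteq I_n}\clh_A$ into $V$-reducing subspaces such that $V_i|_{\clh_A}$ is a shift for $i\in A$ and a unitary for $i\notin A$.
\end{definition}

We study this question for the following relations.

\begin{definition}
A \emph{twist} for $V$ is a family of bounded operators $\{Q_{ij}\}_{i\neq j}$ with
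\begin{equation}\label{eq:rel}
Q_{ji}=Q_{ij}^*\quad\text{and}\quad V_i^*V_j=Q_{ij}^*V_jV_i^*\qquad(i\neq j).
\end{equation}
The twist is \emph{unitary} if each $Q_{ij}$ is unitary. It is \emph{central} if each $Q_{ij}$ commutes with each $V_k$.
\end{definition}

Orthogonal decompositions were found by S{\l}oci\'nski \cite{Slo} and Sarkar \cite{S} for $Q_{ij}=I$, and by de Jeu and Pinto \cite{JP} for unimodular scalars. Tuples with a twist that is both unitary and central are the $\mathcal U_n$-twisted isometries of \cite{RSS}, whose main theorem is the following.

\begin{thm}[Rakshit, Sarkar and Suryawanshi]\label{thm:RSS}
A tuple of isometries with a unitary central twist admits an orthogonal decomposition.
\end{thm}

This setting has since been carried over to near-isometries \cite{LNS} and to product systems \cite{SS}. There are also criteria in terms of subspaces. An orthogonal decomposition exists exactly when the unitary part of each $V_i$ reduces $V$ \cite{RSS2}, and it exists for the isometries with equal range of \cite{MM}. These criteria involve all powers of the $V_i$, and for twisted isometries they were verified by moving the twist past those powers. Our first result (Theorem \ref{thm:A}) shows that centrality is not needed.

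\begin{thmA}
A tuple of isometries with a unitary twist admits a unique orthogonal decomposition.
\end{thmA}

The $Q_{ij}$ need not commute with the isometries or with one another, and the summands are given by the same formula as in \cite{RSS}.

Next we keep centrality and drop unitarity. Isometries linked by a non-unitary twist must then be treated together. For a word $\mu=\mu_1\cdots\mu_m$ write $V_\mu=V_{\mu_1}\cdots V_{\mu_m}$. For $C\subseteq I_n$ write $V_C=(V_i)_{i\in C}$ and $\clw_C=\bigcap_{i\in C}\ker V_i^*$, with $\clw_\emptyset=\clh$. We call $V_C$ a \emph{joint shift} if the spaces $V_\mu\clw_C$, for $\mu$ a word in $C$, span a dense subspace. We call it \emph{full} if $\clw_C=\{0\}$. For one isometry these terms mean shift and unitary.

A tuple with a central twist splits canonically into finitely many pieces, on each of which every $Q_{ij}$ is either unitary or completely non-unitary. The pairs $\{i,j\}$ of the second kind are the edges of the \emph{graph} of the piece. In Theorem \ref{thm:B} we prove:

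\begin{thmB}
A tuple of isometries with a central twist and graph $G$ has a unique reducing decomposition $\clh=\bigoplus_A\clh_A$, where $A$ runs over the unions of components of $G$, such that on $\clh_A$ the tuple $V_C$ is a joint shift for each component $C\subseteq A$ and is full for every other component.
\end{thmB}

The graph without edges gives Theorem \ref{thm:RSS}. Theorem B also contains the Wold decompositions of row isometries \cite{Pop1} and of doubly $\Lambda$-commuting row isometries \cite{KOPWY,Pop2}. Both conclusions fail for twists that are neither unitary nor central (Example \ref{ex:both}).

It remains to understand the new summands, and this is a question about $C^*$-algebras. For scalars $q_{ij}=\bar q_{ji}$ with $|q_{ij}|\leq1$, let $\clt_q$ be the universal $C^*$-algebra generated by isometries $s_1,\ldots,s_n$ with twist $q$. Thus $\clt_0$ is the Cuntz--Toeplitz algebra. It has been conjectured that $\clt_q\cong\clt_0$ whenever all $|q_{ij}|<1$. This is known for $\max|q_{ij}|<\sqrt2-1$ by the work of J{\o}rgensen, Schmitt and Werner \cite{JSW}, and for $n=2$ by J{\o}rgensen, Proskurin and Samoilenko \cite{JPS}. The case $n>2$ is recorded as open in \cite{OOPS}. In this range Kuzmin and Pochekai \cite{KP} proved nuclearity and faithfulness of the Fock representation. Kuzmin \cite{K} solved the analogous problem for the Fock representation of the $q$-CCR, whose generators are not isometries. We prove the conjecture, and extend it to the whole range of parameters (Theorems \ref{thm:strict} and \ref{thm:C}).

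\begin{thmC}
Put $q^\circ_{ij}=q_{ij}$ if $|q_{ij}|=1$, and $q^\circ_{ij}=0$ otherwise. Then $\clt_q\cong\clt_{q^\circ}$. In particular, $\clt_q\cong\clt_0$ if all $|q_{ij}|<1$.
\end{thmC}

When all $|q_{ij}|<1$ the isomorphism is explicit and the proof is elementary. The general case uses the classification theorem of Gabe and Szab\'o \cite{GS}.

Section \ref{sec:ex} contains examples. Theorems A and B are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:nuc} treats nuclearity and $K$-theory, and Section \ref{sec:class} proves Theorem C. Hilbert spaces are complex and separable. Square brackets around a set denote its closed linear span.

\section{Examples}\label{sec:ex}

We first check that Theorem A covers tuples outside the scope of Theorem \ref{thm:RSS}. By \eqref{eq:rel}, a central twist is necessarily given by
\begin{equation}\label{eq:Q}
Q_{ij}=V_i^*V_j^*V_iV_j.
\end{equation}

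\begin{example}
Take any sequence $(\lambda_m)_{m\geq0}$ in $\T$. On $H^2(\D^2)$ define
\[
V_1z^k=z_1z^k,\qquad V_2z^k=\lambda_{|k|}z_2z^k,\qquad Uz^k=\bar\lambda_{|k|}\lambda_{|k|-1}z^k,
\]
where $|k|=k_1+k_2$ and $\lambda_{-1}=1$. Then $V_1^*V_2=U^*V_2V_1^*=V_2V_1^*U^*$, so $Q_{12}=U$ defines a unitary twist. However, $V_1^*V_2^*V_1V_2z^k=\bar\lambda_{|k|+1}\lambda_{|k|}z^k$. By \eqref{eq:Q}, the pair has no central twist unless $(\lambda_m)$ is a geometric progression.
\end{example}

The symmetry $Q_{ji}=Q_{ij}^*$ cannot be omitted from Theorem A.

\begin{example}
On $H^2(\D)\oplus\C e$ let $V_1=M_z\oplus1$. Let $V_2$ interchange the unit vectors $z$ and $e$ and fix their orthogonal complement. Since $V_2$ commutes with $V_1V_1^*$, the operators
\[
X=V_1^*V_2V_1V_2^*,\qquad Y=V_2^*V_1V_2V_1^*+I-V_1V_1^*
\]
are unitary, with $V_1^*V_2=XV_2V_1^*$ and $V_2^*V_1=YV_1V_2^*$. The unitary part $\C e$ of $V_1$ does not reduce $V_2$, so there is no orthogonal decomposition.
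\end{example}

Finally, unitarity and centrality cannot both be dropped, even for a self-adjoint twist of rank four and arbitrarily small norm.

\begin{example}\label{ex:both}
Take a countable set of words in $\{1,2\}$ that is closed under adding and deleting a first letter, and contains the empty word $x$, the word $111\cdots$, and an infinite word $y$ that is not eventually periodic. Use it as an orthonormal basis of $\clh$, and let $S_i$ prefix the letter $i$. Fix $0<r<1$. Let $V_1=S_1$, let $V_2=S_2$ on $\{S_1x,S_1y\}^\perp$, and put
\begin{align*}
V_2S_1x&=rS_1S_2y+\sqrt{1-r^2}\,S_2S_1x,\\
V_2S_1y&=rS_1S_2x+\sqrt{1-r^2}\,S_2S_1y.
\end{align*}
Then $V_2$ is an isometry. Let $\sigma$ interchange $x$ and $y$ and vanish on $\{x,y\}^\perp$, and put $Q=r(S_1\sigma S_1^*+S_2\sigma S_2^*)$. We have $V_1^*V_2=rV_2\sigma V_1^*$ and $QV_i=rV_i\sigma$. Hence $Q_{12}=Q_{21}=Q$ is a twist.

Here $\clw_{\{1,2\}}=\C x$. If the pair were the direct sum of a joint shift and a full pair, the first summand would act on $[V_\mu x:\mu\text{ a word}]$. This space is orthogonal to $y$, while $V_1^*V_2^*V_1V_2x=ry$, so it is not reducing. There is no orthogonal decomposition either. Indeed, $V_1$ has a fixed vector, but it cannot be unitary on a nonzero $V$-reducing subspace because $\|V_1^*V_2\|<1$.
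\end{example}

\section{Orthogonal decompositions}\label{sec:A}

The relations for $(i,j)$ and for $(j,i)$ together force $Q_{ij}$ to commute with the one operator $V_iV_j^*$. For a unitary twist, this is enough to start an induction.

\begin{lem}\label{lem:key}
Let $V_1,V_2$ be isometries and $U$ a unitary with $V_1^*V_2=U^*V_2V_1^*$ and $V_2^*V_1=UV_1V_2^*$. Then $V_1V_2=V_2UV_1$, and $V_1^mV_1^{*m}$ commutes with $U$ and $V_2$ for every $m\geq0$.
\end{lem}

\begin{proof}
Put $W=V_1V_2^*$. The adjoint of the first relation is $V_2^*V_1=WU$, so $UW=WU$. Being unitary, $U$ also commutes with $W^*$, and hence with $W^*W=V_2V_2^*$. Therefore $R=V_2^*UV_2$ is unitary and $UV_2=V_2R$. It follows that
\[
UV_1=UWV_2=WUV_2=WV_2R=V_1R.
\]
Next, $V_2^*(V_1V_2)=UV_1$ is an isometry. So the range of $V_1V_2$ lies in that of $V_2$, and $V_1V_2=V_2UV_1$.

Suppose that a self-adjoint operator $X$ commutes with $U$ and $V_2$. Then it commutes with $R$. For $X'=V_1XV_1^*$ we get $UX'U^*=V_1RXR^*V_1^*=X'$. Using $V_1^*V_2=V_2V_1^*U^*$, we also get
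\[
X'V_2=V_1XV_2V_1^*U^*=V_1V_2XV_1^*U^*=V_2UX'U^*=V_2X'.
\]
The lemma follows by induction, starting from $X=I$.
\end{proof}

For $A=\{i_1<\cdots<i_m\}$ and $k\in\Z_+^A$, write $V_A^k=V_{i_1}^{k_{i_1}}\cdots V_{i_m}^{k_{i_m}}$. Empty products equal $I$.

\begin{thm}\label{thm:A}
Let $V$ be an $n$-tuple of isometries with a unitary twist. Then $V$ has a unique orthogonal decomposition, and
\[
\clh_A=\bigoplus_{k\in\Z_+^A}V_A^k\Big(\bigcap_{l\in\Z_+^{A^c}}V_{A^c}^l\clw_A\Big)\qquad(A\subseteq I_n).
\]
\end{thm}

\begin{proof}
Let $P_i(m)=V_i^mV_i^{*m}$. Its strong limit $P_i(\infty)$ is the projection onto the unitary part of $V_i$. By Lemma \ref{lem:key}, these projections commute with $V_j$ and $V_j^*$ for $j\neq i$. Hence they all commute with one another, and $P_i(\infty)$ commutes with the whole tuple. The ranges of the projections
\begin{equation}\label{eq:PA}
\prod_{i\in A}(I-P_i(\infty))\prod_{j\notin A}P_j(\infty)
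\end{equation}
therefore form an orthogonal decomposition. In any orthogonal decomposition, $\bigoplus_{A\not\ni i}\clh_A$ is the unitary part of $V_i$. This gives uniqueness.

The projection onto $V_{A^c}^l\clw_A$ is $\prod_{i\in A}(I-P_i(1))\prod_{j\notin A}P_j(l_j)$. Taking the infimum over $l$ and conjugating by $V_A^k$, we find that the projection onto the $k$-th summand in the statement is
\[
\prod_{i\in A}\big(P_i(k_i)-P_i(k_i+1)\big)\prod_{j\notin A}P_j(\infty).
\]
These projections are mutually orthogonal, and their sum is \eqref{eq:PA}.
\end{proof}

\section{Central twists and wandering data}\label{sec:B}

In this section $V$ has a central twist. Both $Q_{ij}$ and $Q_{ij}^*$ commute with $V$, so by \eqref{eq:Q} each $Q_{ij}$ is a contraction in the centre of $C^*(V)$. Let $E_{ij}=E_{ji}$ be its spectral projection for $\T$. For a graph $G$ on the vertex set $I_n$, put
\[
\clh^G=\prod_{\{i,j\}\text{ an edge}}(I-E_{ij})\prod_{\{i,j\}\text{ not an edge}}E_{ij}\,\clh.
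\]
Then $\clh=\bigoplus_G\clh^G$, and each summand reduces $V$. We say that $V$ \emph{has graph $G$} if $\clh=\clh^G$, and it suffices to treat this case. For a scalar twist, $i$ and $j$ are adjacent exactly when $|q_{ij}|<1$.

Let $\deg\mu\in\Z_+^n$ count the occurrences of each letter in the word $\mu$. We regard $\Z_+^A$ as a subset of $\Z_+^n$. With products taken with multiplicity, \eqref{eq:rel} gives
\begin{equation}\label{eq:one}
V_i^*V_\mu=\begin{cases}
\big(\prod_{j\in\alpha}Q_{ji}\big)V_{\alpha\beta}&\text{if }\mu=\alpha i\beta\text{ and }i\notin\alpha,\\[2pt]
\big(\prod_{j\in\mu}Q_{ji}\big)V_\mu V_i^*&\text{if }i\notin\mu.
\end{cases}
\end{equation}
By iteration,
\begin{equation}\label{eq:wick}
\begin{gathered}
V_\nu^*V_\mu=c\,V_{\mu'}V_{\nu'}^*,\\
\deg\mu'=(\deg\mu-\deg\nu)_+,\qquad\deg\nu'=(\deg\nu-\deg\mu)_+,
\end{gathered}
\end{equation}
where $c$ is a monomial in the $Q_{ij}$ determined by $\mu$ and $\nu$. In particular, $V_\mu\clw_A\perp V_\nu\clw_A$ when $\mu$ and $\nu$ are words in $A$ of different degrees.

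\begin{thm}\label{thm:B}
Let $V$ have a central twist and graph $G$. There is a unique decomposition $\clh=\bigoplus_A\clh_A$ into $V$-reducing subspaces, indexed by the unions $A$ of components of $G$, such that for each component $C$ the tuple $V_C|_{\clh_A}$ is a joint shift if $C\subseteq A$ and is full otherwise. Moreover,
\[
\clh_A=\bigoplus_{k\in\Z_+^A}[V_\mu\cld_A:\deg\mu=k],
\]
where, with $C$ running over components,
\[
\cld_A=\clw_A\cap\bigcap_{C\not\subseteq A}\ \bigcap_{m\geq0}[V_\mu\clh:\mu\in C^m].
\]
\end{thm}

\begin{proof}
For a component $C$, let $\cls_C=[V_\mu\clw_C:\mu\text{ a word in }C]$. The space $\clw_C$ reduces every $Q_{ij}$, so \eqref{eq:one} shows that $\cls_C$ reduces $V_i$ for $i\in C$. Now let $j\notin C$. For $i\in C$ the operator $Q_{ij}$ is unitary. By Lemma \ref{lem:key}, $V_j$ commutes with $V_iV_i^*$, and $V_jV_i=Q_{ji}V_iV_j$. The first fact shows that $\clw_C$ reduces $V_j$. The second, together with \eqref{eq:one}, then shows that $\cls_C$ reduces $V_j$.

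Suppose that $\clr$ reduces $V_C$. The projection $P_\clr$ maps $\clw_C$ onto $\clw_C\cap\clr$ and commutes with $V_\mu$ for words $\mu$ in $C$. Hence it commutes with $P_{\cls_C}$, and
\begin{equation}\label{eq:R}
\cls_C\cap\clr=[V_\mu(\clw_C\cap\clr):\mu\text{ a word in }C].
\end{equation}
So $V_C|_\clr$ is a joint shift exactly when $\clr\subseteq\cls_C$, and is full exactly when $\clr\perp\cls_C$. Taking $\clr=\cls_{C'}$, we also see that the projections $P_{\cls_C}$ commute. Existence and uniqueness follow, with
\[
\clh_A=\bigcap_{C\subseteq A}\cls_C\cap\bigcap_{C\not\subseteq A}\cls_C^\perp.
\]

The space $[V_\mu\clh:\mu\in C^m]$ contains $\cls_C^\perp$, because $V_C$ is full there. By \eqref{eq:wick}, it is orthogonal to $V_\nu\clw_C$ for every word $\nu$ in $C$ of length less than $m$. Therefore
\begin{equation}\label{eq:perp}
\cls_C^\perp=\bigcap_{m\geq0}[V_\mu\clh:\mu\in C^m],
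\end{equation}
and $\cld_A=\clw_A\cap\clh_A$. Let $C_1,\ldots,C_r$ be the components contained in $A$. For each $t$, the space $\clr=\clw_{C_1\cup\cdots\cup C_{t-1}}\cap\clh_A$ reduces $V_{C_t}$ and lies in $\cls_{C_t}$. Applying \eqref{eq:R} for $t=1,\ldots,r$ shows that the spaces $V_\mu\cld_A$, for $\mu$ a word in $A$, span $\clh_A$. Different degrees are orthogonal, as noted above.
\end{proof}

\begin{remark}
As in \cite{JP,RSS}, the wandering data are complete unitary invariants. These data are the restrictions to each $\cld_A$ of the $Q_{ij}$ and of the $V_j$, $j\notin A$. Indeed, if a unitary $\tau$ intertwines the data of $V$ and $\tilde V$, then $V_\mu\eta\mapsto\tilde V_\mu\tau\eta$ preserves inner products by \eqref{eq:wick}. It intertwines the tuples because $V_jV_i=Q_{ji}V_iV_j$ for $i\in A$ and $j\notin A$.
\end{remark}

We can also say exactly when a decomposition in the sense of Definition \ref{def:od} survives.

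\begin{prop}\label{prop:iff}
A tuple with a central twist admits an orthogonal decomposition if and only if $Q_{ij}$ is isometric on $\bigcap_mV_i^m\clh$ for all $i\neq j$.
\end{prop}

\begin{proof}
On a $V$-reducing subspace where $V_i$ is unitary, $V_i^*V_j=V_jV_i^*Q_{ij}^*$ is an isometry, so the normal contraction $Q_{ij}$ is unitary there. This proves necessity. Conversely, the condition says that $P_i(\infty)\leq E_{ij}$. Lemma \ref{lem:key}, applied on $E_{ij}\clh$, shows that $P_i(\infty)$ commutes with $V_j$. So \eqref{eq:PA} defines an orthogonal decomposition.
\end{proof}

\section{Nuclear $C^*$-algebras}\label{sec:nuc}

From now on $q$ is a scalar twist with graph $G$. By \eqref{eq:wick}, the monomials $s_\mu s_\nu^*$ span a dense subspace of $\clt_q$. Bo\.zejko and Speicher \cite{BS} constructed, for all $|q_{ij}|\leq1$, a representation of the relations on a space $\clf$ with a cyclic unit vector $\Omega$ such that $s_i^*\Omega=0$ for all $i$. These properties determine this \emph{Fock representation} up to unitary equivalence.

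Let $X_k=\operatorname{span}\{s_\mu:\deg\mu=k\}$. For $x,y\in X_k$, \eqref{eq:wick} gives $y^*x=\langle x\Omega,y\Omega\rangle1$. So $X_k$ is a finite-dimensional Hilbert space whose unit vectors are isometries, and $\clf=\bigoplus_kX_k\Omega$. For $x\in X_k$, \eqref{eq:one} gives
\begin{equation}\label{eq:X}
s_i^*x\in X_{k-e_i}\ \text{ if }k_i>0,\qquad s_i^*x=\Big(\prod_{j\neq i}q_{ji}^{k_j}\Big)xs_i^*\ \text{ if }k_i=0,
\end{equation}
where $0^0=1$. The gauge action $\gamma_z(s_i)=z_is_i$ of $\T^n$ is implemented on $\clf$ by the unitaries $R_z$ that act as $z^k$ on $X_k\Omega$. Averaging gives a faithful expectation $\mathbb E$ onto the closure of $\bigcup_m\clm_m$, where
\[
\clm_m=\sum_{k\leq(m,\ldots,m)}[X_kX_k^*].
\]
Each $\clm_m$ is a finite-dimensional $C^*$-algebra, by \eqref{eq:wick}. For $A\subseteq I_n$, let $p_A\in\clm_1$ be the kernel projection of $\sum_{i\in A}s_is_i^*$. Thus $p_\emptyset=1$. Put $p=p_{I_n}$.

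The next lemma, and the use of the algebras $\clm_m$, are due to \cite{KP} when all $|q_{ij}|<1$. For unimodular twists, see \cite{JKP}.

\begin{lem}\label{lem:fock}
The Fock representation is faithful, and its image contains the algebra $\clk$ of compact operators.
\end{lem}

\begin{proof}
Since $\mathbb E$ is faithful and $\gamma$ is implemented on $\clf$, it suffices to prove faithfulness on each $\clm_m$. Suppose that $a=\sum a_k$ vanishes on $\clf$, where the $a_k\in[X_kX_k^*]$ are not all zero. Take $k$ minimal with $a_k\neq0$. For $x\in X_k$ we have $a_lx\Omega=0$ unless $l\leq k$, so $a_kx\Omega=0$. As $a_kx\in X_k$, this gives $a_kx=0$. Hence $a_ka_k^*=0$, a contradiction. Finally, $p$ acts as the projection onto the cyclic vector $\Omega$.
\end{proof}

We identify $\clt_q$ with its image. Let $C^*(s_A)$ be the unital algebra generated by $s_i$, $i\in A$. It acts on $[C^*(s_A)\Omega]$ by the Fock representation of the restricted twist $q|_A$. Hence $C^*(s_A)=\clt_{q|_A}$.

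The following lemma computes a support projection. For $|q_{ij}|<1$ it reduces to an invertibility statement that appears in \cite{OOPS}.

\begin{lem}\label{lem:supp}
Let $j\notin A$ and $L=\{i\in A:|q_{ij}|=1\}$. Then $s_j^*p_As_j$ belongs to $\clm_1\cap C^*(s_A)$ and has support $p_L$. Consequently the partial isometry $v$ in the polar decomposition of $p_As_j$ lies in $\clt_q$, and
\[
v^*v=p_L,\qquad vv^*=p_A-p_{A\cup\{j\}},\qquad\gamma_z(v)=z_jv.
\]
\end{lem}

\begin{proof}
Write $p_A=\sum_{k\in\{0,1\}^A}a_k$ with $a_k\in[X_kX_k^*]$. Since $p_A\Omega=\Omega$, we have $a_0=1$. For $t>0$, form a twist on $A\cup\{j\}$ by keeping $q|_A$ and replacing $q_{ij}$ by $|q_{ij}|^t$. By \eqref{eq:X}, compression by the new $j$-th generator is a positive map $\Psi_t$ on $C^*(s_A)$ that multiplies $[X_kX_k^*]$ by $\prod_{i\in A}|q_{ij}|^{2tk_i}$. Put $b(t)=\Psi_t(p_A)$. Then $b(1)=s_j^*p_As_j$, and this element lies in $\clm_1\cap C^*(s_A)$.

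We have $b(r)\geq0$ and $b(r)\Omega=\Omega$. In the Fock representation of $C^*(s_A)$, the element $p_A$ is the projection onto $\C\Omega$. Hence $b(r)\geq p_A$, and so
\[
b(t+r)=\Psi_t(b(r))\geq b(t).
\]
As $t\to\infty$, $b(t)$ converges to the sum of those $a_k$ with $k$ supported in $L$. This sum lies in $C^*(s_L)$ and agrees with $p_A$ on $[C^*(s_L)\Omega]$, so it equals $p_L$. Thus $b(1)\leq p_L$. If $b(1)\xi=0$, the function $t\mapsto\langle b(t)\xi,\xi\rangle$ vanishes on $(0,1]$. It is real analytic on $(0,\infty)$, so it vanishes identically, and $p_L\xi=0$. This identifies the support.

Since $b(1)$ has finite spectrum, $v$ lies in $\clt_q$ and satisfies $\gamma_z(v)=z_jv$. A vector in $p_A\clf$ is orthogonal to $p_As_j\clf$ exactly when $s_j^*$ kills it. This gives the formula for $vv^*$.
\end{proof}

A set of vertices is \emph{independent} if it contains no edge. Put
\[
f_G(z)=\sum_{S\text{ independent}}(-1)^{|S|}\prod_{i\in S}z_i,\qquad\chi(G)=f_G(1,\ldots,1),
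\]
where $S=\emptyset$ is included. We view $f_G$ in the representation ring $KK^{\T^n}(\C,\C)$, with the convention that $[vv^*]=z_j[v^*v]$ for $v$ as above.

We use two facts about the Toeplitz algebra $\clt(E)$ of a full, countably generated correspondence $E$, with injective left action, over a separable $C^*$-algebra $B$. It is nuclear if $B$ is \cite[Theorem 7.2]{Kat}. The inclusion $B\to\clt(E)$ is a $KK$-equivalence, equivariantly so when a group acts compatibly on $B$ and $E$ (\cite[Theorem 4.4 and Remark 4.10(2)]{Pim}; see also \cite[Section 2]{Mey}).

\begin{thm}\label{thm:KK}
The algebra $\clt_q$ is nuclear, the unital map $\C\to\clt_q$ is a $KK^{\T^n}$-equivalence, and $[p]=f_G\,[1]$ in $K_0^{\T^n}(\clt_q)$.
\end{thm}

\begin{proof}
Let $j\notin A$ and $B=C^*(s_A)$. By \eqref{eq:X} we have $s_j^*Bs_j\subseteq B$. So $E=[Bs_jB]$ is a full, gauge-invariant correspondence over $B$. The left action is injective, because $[Bs_j\Omega]$ carries the Fock representation of $B$.

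The inclusions of $B$ and $E$ induce a homomorphism $\clt(E)\to C^*(s_{A\cup\{j\}})$. Conversely, $\langle s_j,s_j\rangle=1$ and $s_i^*s_j=q_{ji}s_js_i^*$, $i\in A$, are identities in the correspondence $E$, so they hold in $\clt(E)$. The universal property of $C^*(s_{A\cup\{j\}})$ therefore provides an inverse. The first two assertions follow by adding one generator at a time.

By Lemma \ref{lem:supp}, $[p_{A\cup\{j\}}]=[p_A]-z_j[p_L]$. Sorting independent sets according to whether they contain $j$ gives the same recursion for the polynomials of the induced subgraphs. This proves the last assertion.
\end{proof}

\begin{remark}
Let $V$ have any central twist. A factor representation of $C^*(V)$ sends the twist to scalars, so it generates an injective factor by Theorem \ref{thm:KK}. Hence $C^*(V)$ is nuclear \cite{CE}. This extends the nuclearity theorem of \cite{RSS}.
\end{remark}

\section{Classifications}\label{sec:class}

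We begin with strict twists, where a Gram--Schmidt process makes the ranges orthogonal. For $n=2$ this is the construction of \cite{JPS}. The main point is that the process can be reversed by a norm-convergent series.

\begin{thm}\label{thm:strict}
Suppose that $|q_{ij}|<1$ for all $i\neq j$, and put $I_0=\emptyset$. Then
\[
t_j=p_{I_{j-1}}s_j\big(s_j^*p_{I_{j-1}}s_j\big)^{-1/2}\qquad(j\in I_n)
\]
are isometries with orthogonal ranges. They define a gauge-equivariant isomorphism $\clt_0\to\clt_q$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:supp} with $L=\emptyset$, each $t_j$ is a well-defined isometry with range projection $p_{I_{j-1}}-p_{I_j}$, and $\gamma_z(t_j)=z_jt_j$. We obtain an equivariant homomorphism $\clt_0\to\clt_q$. It is injective, because every nonzero ideal of $\clt_0$ contains $\clk$, while $1-\sum t_jt_j^*=p\neq0$.

For surjectivity, note that $t_1=s_1$. Let $j>1$ and $A=I_{j-1}$. By induction it suffices to show that $s_j\in C^*(s_A,t_j)$. Each $X_k\Omega$ is killed by $s_\mu^*$ for all sufficiently long $\mu$. So \eqref{eq:perp}, applied to the tuple $s_A$, shows that $s_A$ is a joint shift on $\clf$. If $\mathcal B_k$ is an orthonormal basis of $X_k$, this means that
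\[
1=\sum_{k\in\Z_+^A}\ \sum_{x\in\mathcal B_k}xp_Ax^*
\]
strongly on $\clf$. Multiplying on the right by $s_j$ and using \eqref{eq:X}, we get
\[
s_j=\sum_{k\in\Z_+^A}\Big(\prod_{i\in A}q_{ji}^{k_i}\Big)\sum_{x\in\mathcal B_k}x\,(p_As_j)\,x^*.
\]
The elements of $\mathcal B_k$ are isometries with orthogonal ranges, so each inner sum has norm at most one. The coefficients are absolutely summable, so the series converges in norm. Finally, $p_As_j=t_j(s_j^*p_As_j)^{1/2}$ lies in $C^*(s_A,t_j)$ by Lemma \ref{lem:supp}.
\end{proof}

When some $|q_{ij}|=1$, the coefficients of this series are no longer summable. We then classify the quotient $\clo_q=\clt_q/\clk$ first, and the extension afterwards. This strategy was used in \cite{ELR} for right-angled Artin monoids, which is the case $q_{ij}\in\{0,1\}$, and in \cite{K} for the $q$-CCR. We need an equivariant form of it in order to reassemble the components of $G$.

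\begin{lem}\label{lem:compress}
Let $G$ be connected and $n\geq2$. Let $a\in\clt_q$ and $\varepsilon>0$. If $|k|=\sum k_i$ is large enough, then for each unit vector $x\in X_k$ there is a word $\omega$ such that
\[
\big\|(xs_\omega)^*a(xs_\omega)-\langle ax\Omega,x\Omega\rangle1\big\|<\varepsilon.
\]
\end{lem}

\begin{proof}
Choose $0<\rho<1$ with $|q_{ij}|\leq\rho$ on all edges. Suppose that $i$ and $j$ are adjacent, that $x\in X_k$ is a unit vector, and that $j$ occurs more than $k_j$ times in $\nu$. Then
\begin{equation}\label{eq:decay}
\|s_\nu^*x\|\leq\rho^{\,k_i-|\nu|}.
\end{equation}
To see this, apply the letters of $\nu$ one at a time, using \eqref{eq:X}. The norm never increases. At some step $s_j^*$ meets an element of $X_l$ with $l_j=0$ and $l_i\geq k_i-|\nu|$, and this step contributes a factor of modulus at most $\rho^{l_i}$.

We may assume that $a$ is a finite combination of monomials. Put $\lambda=\langle ax\Omega,x\Omega\rangle=\langle\mathbb E(a)x\Omega,x\Omega\rangle$. We make finitely many compressions by isometries. These fix scalars and do not increase earlier errors.

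Choose $i$ with $k_i\geq|k|/n$, and a neighbour $j_1$ of $i$. A monomial $s_\mu s_\nu^*$ of $\mathbb E(a)$ is \emph{balanced}, meaning that $\deg\mu=\deg\nu$. Its compression by $x$ lies in $[X_lX_l^*]$, where $l=(\deg\nu-k)_+$. If $l_{j_1}>0$, then \eqref{eq:decay} bounds its norm. So for large $|k|$, uniformly in $x$, the element $x^*\mathbb E(a)x$ is within $\varepsilon/3$ of $\lambda+b$, where $b$ is a combination of nonconstant balanced monomials without the letter $j_1$.

List the vertices as $j_1,\ldots,j_n$, so that each after the first is adjacent to an earlier one. Compression by $s_j^M$ multiplies a balanced monomial without the letter $j$ by a scalar. This scalar is $1$ if the monomial contains no neighbour of $j$, and otherwise tends to $0$ as $M\to\infty$. Compress in turn by high powers of $s_{j_1},\ldots,s_{j_n}$, discarding the small terms. After step $r$ the surviving monomials contain none of $j_1,\ldots,j_{r+1}$, so the next step applies. At the end none survive. We obtain a word $\alpha$ such that the compression of $\mathbb E(a)$ by $xs_\alpha$ is within $2\varepsilon/3$ of $\lambda$.

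The compression of $a-\mathbb E(a)$ by $xs_\alpha$ is a finite sum of elements $c_d$, $0\neq d\in\Z^n$, where $c_d$ is a combination of monomials with $\deg\mu-\deg\nu=d$. Compression by words preserves this form. If $d_i\neq0$, every monomial of $c_d$ contains the letter $i$. For a neighbour $j$ of $i$, \eqref{eq:decay} with the two letters interchanged gives $s_j^{*M}c_ds_j^M\to0$. Treating the finitely many $d$ in turn makes their total contribution less than $\varepsilon/3$.
\end{proof}

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra. For $q_{ij}\in\{0,1\}$, the simplicity and pure infiniteness below are due to Crisp and Laca \cite{CL}.

\begin{prop}\label{prop:kirch}
If $G$ is connected and $n\geq2$, then $\clo_q$ is a unital Kirchberg algebra, and $\gamma_z$ is outer on $\clo_q$ for every $z\neq1$.
\end{prop}

\begin{proof}
Let $a\in\clt_q$ be positive and not compact. Averaging is faithful on $\clo_q$, so $\mathbb E(a)$ is not compact. It is block diagonal with respect to the finite-dimensional spaces $X_k\Omega$. Hence there are $c>0$ and unit vectors $x\in X_k$, with $|k|$ arbitrarily large, such that $\langle ax\Omega,x\Omega\rangle\geq c$. By Lemma \ref{lem:compress}, some compression of $a$ is invertible. So each nonzero positive $b\in\clo_q$ satisfies $v^*bv=1$ for some $v$. Also $\clo_q\neq\C$, since a relation with $|q_{ij}|<1$ has no solution in unimodular scalars. Thus $\clo_q$ is simple and purely infinite. It is nuclear by Theorem \ref{thm:KK}.

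Suppose that $\gamma_z=\operatorname{Ad}u$ on $\clo_q$. For every unit vector $y\in X_l$ we have $y^*uy=z^lu$ in $\clo_q$. Lemma \ref{lem:compress}, applied to a lift of $u$, shows that $u$ is arbitrarily close to scalars. So $u$ is scalar and $z=1$.
\end{proof}

We use the following case of the unital dynamical Kirchberg--Phillips theorem \cite[Section 6]{GS}.

\begin{thm}[Gabe and Szab\'o]\label{thm:GS}
Let $\gamma,\gamma'$ be pointwise outer actions of a countable discrete amenable group $\Lambda$ on unital Kirchberg algebras $\clo,\clo'$. Let $\kappa\in KK^\Lambda(\clo,\clo')$ be invertible and carry the class of the unital map $\C\to\clo$ to that of $\C\to\clo'$. Then $\kappa$ is the class of a cocycle conjugacy, that is, of an isomorphism $\varphi:\clo\to\clo'$ and a unitary $\gamma'$-cocycle $(u_z)$ in $\clo'$ with $\varphi\circ\gamma_z=\operatorname{Ad}u_z\circ\gamma'_z\circ\varphi$.
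\end{thm}

Below, primes mark the objects attached to a second twist $q'$.

\begin{prop}\label{prop:cocycle}
Let $q$ and $q'$ have the same connected graph $G$, with $n\geq2$. Let $\Lambda$ be a countable subgroup of $\T^n$. Then there is a unitary $W:\clf\to\clf'$ such that
\[
W\clt_qW^*=\clt_{q'}\quad\text{and}\quad WR_zW^*(R'_z)^*\in\clt_{q'}\qquad(z\in\Lambda).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the quotients.} The extension $0\to\clk\to\clt_q\to\clo_q\to0$ has a completely positive contractive section, by nuclearity. Averaging makes the section $\T^n$-equivariant. So the extension defines an exact triangle in the triangulated category $KK^{\T^n}$ \cite{MN}. The map $\C\to\clk$, $1\mapsto p$, is an equivalence, inverse to the Morita equivalence given by $(\clf,R)$. By Theorem \ref{thm:KK}, the triangle becomes
\[
\Sigma\clo_q\xrightarrow{\ \partial\ }\C\xrightarrow{\ f_G\ }\C\xrightarrow{\ \iota\ }\clo_q,
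\]
where $\iota$ is the unital map and $\partial$ is the class of the extension. The triangle for $q'$ has the same middle arrow. By uniqueness of cones, there is an invertible $\kappa\in KK^{\T^n}(\clo_q,\clo_{q'})$ with $\kappa\circ\iota=\iota'$ and $\partial'\circ\Sigma\kappa=\partial$. Restrict to $\Lambda$, taken with the discrete topology. By Proposition \ref{prop:kirch} and Theorem \ref{thm:GS}, $\kappa$ is the class of a cocycle conjugacy $(\varphi,u)$.

\emph{Step 2: the extensions.} Identify the Hilbert spaces $\clf$ and $\clf'$ by any unitary, and let dots denote images in the Calkin algebra. Let $\delta_z$ be the canonical unitaries of $D=\clo_q\rtimes\Lambda$. Define unital homomorphisms from $D$ to the Calkin algebra by
\[
\tau(b\delta_z)=b\dot R_z,\qquad\tau'(b\delta_z)=\varphi(b)u_z\dot R'_z.
\]
Since $\Lambda$ is discrete and $D$ is nuclear, there are natural isomorphisms
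\[
KK_1^\Lambda(\clo_q,\C)\cong KK_1(D,\C)\cong\operatorname{Ext}(D);
\]
see \cite[Sections 17 and 20]{Bl}. They take $\partial$ to $[\tau]$ and $\partial'\circ\Sigma\kappa$ to $[\tau']$. Hence $[\tau]=[\tau']$.

The crossed product of a simple algebra by an outer action of a discrete amenable group is simple \cite{Kis}, so $\tau$ and $\tau'$ are injective. By Voiculescu's theorem, injective unital homomorphisms into the Calkin algebra with the same class in $\operatorname{Ext}$ are conjugate by a unitary of the Calkin algebra (\cite{V}; see \cite[Section 15]{Bl}). We obtain such a unitary $w$ with
\begin{equation}\label{eq:w}
w\clo_qw^*=\clo_{q'},\qquad w\dot R_zw^*(\dot R'_z)^*\in\clo_{q'}\qquad(z\in\Lambda).
\end{equation}
Both $\clt_q$ and $\clt_{q'}$ contain $\clk$, so any unitary lift of $w$ is the required $W$.

\emph{Step 3: the index.} It remains to arrange that $w$ has index zero. Put $\chi=\chi(G)$. By Theorem \ref{thm:KK}, $K_0(\clt_q)$ is freely generated by $[1]$, and $[p]=\chi[1]$. The same holds for $q'$.

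Suppose that $\chi\neq0$. One of $w,w^*$ lifts to an isometry $W$ with cokernel of finite dimension $d$. By symmetry assume that it is $w$. The homomorphism $a\mapsto WaW^*$ from $\clt_q$ to $\clt_{q'}$ sends $[1]$ to $(1-d\chi)[1]$ and $[p]$ to $[p']$. Hence $\chi(1-d\chi)=\chi$, and $d=0$.

Suppose that $\chi=0$. Then the index map $K_1(\clo_q)\to K_0(\clk)$ is onto. As $\clo_q$ is simple and purely infinite, each $K_1$-class is represented by a unitary of $\clo_q$ \cite{Cu}. Choose a unitary $v\in\clo_q$ such that $wv$ has index zero. Then \eqref{eq:w} holds for $wv$, because $v\dot R_zv^*=v\gamma_z(v^*)\dot R_z$.
\end{proof}

We can now prove Theorem C in a stronger form.

\begin{thm}\label{thm:C}
Let $q$ and $q'$ have the same graph, and suppose that $q_{ij}=q'_{ij}$ whenever $i$ and $j$ lie in different components. Then $\clt_q\cong\clt_{q'}$. In particular, $\clt_q\cong\clt_{q^\circ}$.
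\end{thm}

\begin{proof}
Changing one component at a time, we may assume that $q$ and $q'$ differ only inside one component $C$, with $|C|\geq2$. Let $(a_i)_{i\in C}$ on $\clf_1$ and $(b_j)_{j\notin C}$ on $\clf_2$ be the Fock tuples of $q|_C$ and $q|_{C^c}$. For $j\notin C$, the point $g_j=(q_{ji})_{i\in C}$ lies in $\T^C$, and $a_i^*R_{g_j}=q_{ji}R_{g_j}a_i^*$. So the operators
\[
a_i\otimes1\quad(i\in C),\qquad R_{g_j}\otimes b_j\quad(j\notin C)
\]
are isometries with twist $q$. The vector $\Omega\otimes\Omega$ is cyclic and is killed by their adjoints. By Lemma \ref{lem:fock},
\[
\clt_q\cong C^*\big(\clt_{q|_C}\otimes1,\ R_{g_j}\otimes b_j:j\notin C\big).
\]
The same holds for $q'$, with the same $g_j$ and $b_j$.

Apply Proposition \ref{prop:cocycle} to $q|_C$, $q'|_C$ and the group generated by the $g_j$. Conjugation by $W\otimes1$ takes $\clt_{q|_C}\otimes1$ onto $\clt_{q'|_C}\otimes1$. It takes $R_{g_j}\otimes b_j$ to $(v_j\otimes1)(R'_{g_j}\otimes b_j)$, where $v_j$ is a unitary of $\clt_{q'|_C}$. Hence it takes $\clt_q$ onto $\clt_{q'}$.
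\end{proof}

For connected graphs, one integer is a complete invariant. For $q_{ij}\in\{0,1\}$ this was proved in \cite{ELR}.

\begin{cor}
Let $q$ and $q'$ have connected graphs $G$ and $G'$, each with at least two vertices. Then $\clt_q\cong\clt_{q'}$ if and only if $\chi(G)=\chi(G')$.
\end{cor}

\begin{proof}
An isomorphism preserves the unit and the smallest nonzero ideal $\clk$. So it preserves $[1]$ and $[p]$, and hence $\chi$. Conversely, run the proof of Proposition \ref{prop:cocycle} in ordinary $KK$-theory, with $\Lambda$ trivial. The middle arrows of the two triangles are then the integers $\chi(G)$ and $\chi(G')$, and the proof uses only that they are equal.
\end{proof}

Two questions are left open. The isomorphism of Theorem \ref{thm:C} is not explicit, and we do not know whether it can always be chosen gauge-equivariant, as it is in Theorem \ref{thm:strict}. We have also not determined how $\clt_q$ depends on the unimodular twists between different components.

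\end{document}
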